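# Seshadri stratifications and standard monomial theory for arbitrary integral weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirivì, Fang and Littelmann proved that, for a dominant weight, the stratification of a Schubert variety by its Schubert subvarieties is normal and balanced, with the Lakshmibai–Seshadri paths as fan of monoids. We remove the dominance hypothesis: the theorem holds for every integral weight of every symmetrizable Kac–Moody algebra, over every field. In finite and affine type the underlying representations are Kashiwara's extremal weight modules. In indefinite type the statement can fail for these modules, and we determine the missing relations.

## 1. Introduction

Standard monomial theory describes the homogeneous coordinate ring of a Schubert variety by means of Lakshmibai–Seshadri paths (LS-paths). These paths are defined for every integral weight $\lambda$ of a symmetrizable Kac–Moody algebra [L2], but the theory built on them in [L3] requires $\lambda$ to be dominant.

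For dominant $\lambda$, Chirivì, Fang and Littelmann [CFL2] explained the paths geometrically. The Schubert subvarieties and the extremal weight functions form a Seshadri stratification in the sense of [CFL1]. Their main theorem says that it is normal and balanced, and that the values of its quasi-valuation are the LS-paths. A second proof appears in [CFL3] and a multiprojective version in [Mü]. Both concern dominant weights.

For other weights one has Kashiwara's extremal weight module $V(\lambda)$ [K1]. In affine type at level zero, its crystal is described by semi-infinite LS-paths [INS, NS, AK], and the geometry of semi-infinite Schubert varieties is developed in [KNS, Ka]. In indefinite type, the closest results known to us concern crystals in rank two [SY, Hi].

This article treats all integral weights at once. Let $W_\lambda$ be the group generated by the reflections fixing $\lambda$. The set $A=W/W_\lambda$ has a partial order in which each cover $y\lessdot x$ has a root $\beta$ and a bond $b$, with $y\lambda-x\lambda=b\beta$. Each $x\in A$ gives an extremal vector $v_x\in V(\lambda)$. We define $L(\lambda)$ as the quotient of $V(\lambda)$ by the relations
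$$X_\gamma^{(k)}X_\beta^{(n)}v_x=0\qquad\text{for }k/c>n/b. \tag{1.1}$$
Here $z\lessdot y\lessdot x$ runs over the triples with $(x\lambda-z\lambda,\,x\lambda-z\lambda)\le0$. The upper cover has root $\beta$ and bond $b$, and the lower cover has root $\gamma$ and bond $c$. The duals of the Demazure modules generated by $v_x$ in the $L(m\lambda)$ form a graded ring $R(x)$, and we put $X(x)=\operatorname{Proj}R(x)$.

The following statements hold over every field. Their precise form is Theorem 3.1.

**Theorem A.** *For every integral weight $\lambda$ and every $x\in A$, the ring $R(x)$ is a normal domain. The subvarieties $X(y)$, $y\le x$, form a normal and balanced Seshadri stratification of $X(x)$. Its fan of monoids is the set of LS-paths on $\{y\in A: y\le x\}$.*

**Theorem B.** *The ring $R(x)$ has a basis of standard monomials, compatible with all the $X(y)$. The character of each Demazure module of $L(\lambda)$ is the generating function of the corresponding LS-paths.*

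**Theorem C.** *One has $L(\lambda)=V(\lambda)$ if $\pm\lambda$ is conjugate to a dominant weight, and for all $\lambda$ in affine type. There is a hyperbolic example in which Theorem B is false for $V(\lambda)$.*

For dominant $\lambda$, Theorem A is the theorem of [CFL2] recalled above. In general $X(x)$ is infinite dimensional, so the term "Seshadri stratification" is used without the requirement that the poset be finite. We keep the symmetrizability hypothesis of [CFL2].

The earlier proofs use induction on the dimension of the Schubert variety and a known character formula. Neither is available here. We work instead over $\mathbb F_p$ with the algebraic Frobenius splitting of [Lu, L3, KL], which Kato [Ka] applied to extremal weight modules in affine type. Iterating the splitting turns functions that satisfy (1.1) up to a bounded error into functions that satisfy it exactly. The idea of discarding bounded errors in this way comes from tight closure [HH]. The non-vanishing of $L(\lambda)$ comes from the lattice representations of Borcherds [Bo].

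The article is organized as follows. Sections 2 and 3 contain the definitions, the proof of Theorem C and the precise main statement. Section 4 introduces the splitting, and Section 5 studies leading terms along a cover. We construct path vectors in Section 6 and prove the main theorem over $\mathbb F_p$ in Section 7. Appendix I supplies the non-vanishing of $L(\lambda)$, and Appendix II passes to arbitrary fields.

## 2. Schubert varieties for an arbitrary weight

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with linearly independent simple roots $\alpha_i$, Weyl group $W$, and a weight lattice $\Lambda$ containing fundamental weights. Put $Q_+=\sum\mathbb N\alpha_i$. We write $|\mu|^2=(\mu,\mu)$ for an invariant form with $|\alpha_i|^2>0$.

We denote by $\mathcal U,\mathcal U^\pm$ the Kostant forms, and also their base changes to a field $\mathbb K$. For a real root $\beta$ we have the divided powers $X_\beta^{(n)}$ and the root subgroup $u_\beta(t)=\sum t^nX_\beta^{(n)}$. The usual lift of $w\in W$ is $\dot w$.

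Modules are $\Lambda$-graded and duals are graded duals. A linear form *has weight $\mu$* if it is supported on the weight space $\mu$. The dual $\mathbb K[U]$ of $\mathcal U^+$ is a polynomial ring with finite dimensional weight spaces. It is the coordinate ring of a pro-unipotent group $U$ [Mq, §8.5].

We fix an arbitrary $\lambda\in\Lambda$.

### 2.1. The partial order

For $x,y\in A=W/W_\lambda$ write $y\to x$ if $x=s_\beta y$ for a positive real root $\beta$ with $b_{x,y}:=\langle y\lambda,\beta^\vee\rangle>0$. These arrows generate a partial order. It is a twisted Bruhat order in the spirit of [D2], and it lifts the order on $W\lambda$ used in [L2]. Put $A_x=\{y:y\le x\}$.

Since $y\lambda-x\lambda=b_{x,y}\beta$, for given $x$ and $\mu$ there are only finitely many $y\le x$ with $\mu-y\lambda\in Q_+$. In particular intervals are finite.

A cover is *simple* if its root is simple. A *move* is the passage, in either direction, between two covers $y\lessdot x$ and $sy\lessdot sx$, where $s$ is a simple reflection with $sy>y$ and $sx>x$. The next lemma follows the pattern of [L2, §4].

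**Lemma 2.1.** *Every cover can be made simple by moves. The poset $A$ is graded.*

*Proof.* Let $s=s_\alpha$ be a simple reflection. If $y\to x$ has root $\beta\ne\alpha$, then $sy\to sx$. Hence $x\mapsto\max(x,sx)$ and $x\mapsto\min(x,sx)$ preserve the order.

Let $y\lessdot x$ have a non-simple root $\beta$, and choose $\alpha$ with $\langle\beta,\alpha^\vee\rangle>0$. Then $\langle x\lambda,\alpha^\vee\rangle<\langle y\lambda,\alpha^\vee\rangle$. These numbers are nonzero and have the same sign, since otherwise $y\le sy<sx\le x$ with at least two strict inequalities.

Suppose they are positive and $sy<w<sx$. Then $\min(w,sw)\in\{y,x\}$. This forces $w=x$ and $y<sy<x$, a contradiction. So $sy\lessdot sx$. The negative case is symmetric. Induction on the height of $\beta$ proves the first claim.

For $w\in W$ put $\ell(w)=\sum\operatorname{sgn}\langle\lambda,\delta^\vee\rangle$, summed over the roots $\delta>0$ with $w\delta<0$. Then $\ell(s_\alpha w)=\ell(w)+\operatorname{sgn}\langle w\lambda,\alpha^\vee\rangle$. It follows that $\ell(ww')=\ell(w)+\ell(w')$ if $w'\lambda=\lambda$. So $\ell$ vanishes on the reflections fixing $\lambda$ and descends to $A$. It increases by one along simple covers, hence along all covers. ∎

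### 2.2. Subsystems of rank two

Let $\Pi$ be a plane spanned by real roots. The real roots in $\Pi$ form the root system of a dihedral group $W_\Pi$, with two positive simple roots $\beta_1,\beta_2$ satisfying $(\beta_1,\beta_2)\le0$ [D1]. Their difference has positive norm and is not a real root, so it is not a root. Thus the $X_{\pm\beta_i}$ satisfy the relations of a Kac–Moody algebra $\mathfrak g_\Pi$ of rank two, whose Kostant form maps to $\mathcal U$.

Let $A_\Pi$ be the poset attached to $\mathfrak g_\Pi$ and $x\lambda$. The map $A_\Pi\to A$, $w\mapsto wx$, is strictly increasing. Arrows with root in $\Pi$ lift along it, and covers lift to covers.

Call $x\lambda$ *classical on $\Pi$* if its restriction is $W_\Pi$-conjugate to a dominant or antidominant weight. Then $A_\Pi$ is a parabolic quotient of $W_\Pi$, with the Bruhat order or its opposite. Otherwise every conjugate has strictly opposite signs on $\beta_1$ and $\beta_2$. In that case $A_\Pi$ is a chain, and all its covers have root $\beta_1$ or $\beta_2$.

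For a triple $z\lessdot y\lessdot x$ we always write
$$x=s_\beta y,\qquad y=s_\gamma z,\qquad b=b_{x,y},\qquad c=b_{y,z}.$$
The triple is *special* if $|x\lambda-z\lambda|^2=|b\beta+c\gamma|^2\le0$.

**Lemma 2.2.** *A triple is special if and only if $x\lambda$ is not classical on the plane $\Pi$ spanned by $\beta$ and $\gamma$. In that case $X_{-\beta}$ and $X_\gamma$ commute.*

*Proof.* Let $\mathcal I$ be the set of nonzero vectors of norm $\le0$ in $\mathbb R_{\ge0}\beta_1+\mathbb R_{\ge0}\beta_2$. It is convex, $W_\Pi$-stable and contained in the interior of this quadrant. The rays of positive roots accumulate only in $\mathcal I$. So a nonzero linear form on $\Pi$ is classical exactly when it has no zero in $\mathcal I$.

The kernel of $y\lambda$ on $\Pi$ is spanned by $\xi=c|\gamma|^2\beta+b|\beta|^2\gamma$, and $|\xi|^2=|\beta|^2|\gamma|^2|b\beta+c\gamma|^2$. This proves the equivalence. In the special case $\{\beta,\gamma\}=\{\beta_1,\beta_2\}$, which gives the last claim. ∎

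### 2.3. Extremal weight modules

A vector of weight $\mu$ in an integrable module is *extremal* if it is killed by $X_\delta^{(n)}$ for all $n\ge1$ and all real roots $\delta$ with $\langle\mu,\delta^\vee\rangle\ge0$.

We recall the construction of [K1, §8.2]. Let $J_i(\mu)\subset\dot U_q1_\mu$ be the left ideal expressing that $1_\mu$ is a highest or lowest weight vector of a finite dimensional module for the $i$-th $U_q(\mathfrak{sl}_2)$. It is spanned by global basis elements. The natural isomorphism
$$\dot U_q1_\mu/J_i(\mu)\simeq\dot U_q1_{s_i\mu}/J_i(s_i\mu)$$
matches the global bases. The extremal weight module is obtained by discarding the basis elements that some sequence of these isomorphisms carries into an ideal $J_i$.

Let $V(\mu)$ be its specialization at $q=1$. It is free over $\mathbb Z$, its generator $v$ is a basis element, and $\mathcal U^+v$ is spanned by basis elements. For dominant $\mu$ it is the Weyl module.

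Over every field, $V(\mu)$ is universal for extremal vectors of weight $\mu$. Indeed, let $v'$ be such a vector. By [Lu, §§23.3, 31.2], the map $a\mapsto av'$ factors through a tensor product of a lowest and a highest weight Weyl module. For given $i$, one of the two weights can be chosen to vanish on $\alpha_i^\vee$. So the basis elements in $J_i(\mu)$ kill $v'$. Applying this to all $\dot wv'$ shows that all discarded basis elements kill $v'$.

For $x\in A$ put $v_x=\dot xv\in V(m\lambda)$. It is defined up to a sign $(\pm1)^m$. Such signs play no role below. For a cover $y\lessdot x$ with root $\beta$ and bond $b$,
$$X_\beta^{(n)}v_x=\pm X_{-\beta}^{(mb-n)}v_y, \tag{2.1}$$
and this vector is zero for $n>mb$.

**Lemma 2.3.** *Let $y\lessdot x$ have root $\beta$. Let $\alpha$ be a simple root with $s_\alpha y>y$ and $s_\alpha x>x$. Then $X_\alpha^{(j)}X_\beta^{(n)}v_x=0$ for all $j\ge1$ and $n\ge0$.*

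*Proof.* In the plane $\Pi$ spanned by $\alpha$ and $\beta$, the root $\alpha$ is one of the two simple roots. If $\beta$ is the other, then $X_\alpha$ commutes with $X_{-\beta}$ and (2.1) gives the claim.

Otherwise $x\lambda$ is classical on $\Pi$. A cover in a dihedral group deletes the first or the last letter of a reduced word, and here it must be the last. So $y\lambda=w\mu$, with $\mu$ dominant or antidominant on $\Pi$ and $w^{-1}\beta=\pm\beta_i$.

Suppose $\mu$ is dominant. Then $w^{-1}\alpha$ is a positive root different from $\beta_i$. Hence $w^{-1}$ takes the weight of our vector outside $m\mu-\mathbb N\beta_1-\mathbb N\beta_2$. The vector lies in a $\mathfrak g_\Pi$-module of highest weight $m\mu$, so it vanishes. The antidominant case is symmetric. ∎

### 2.4. The modules $L(m\lambda)$

**Definition 2.4.** $L(m\lambda)$ is the quotient of $V(m\lambda)$ by the submodule generated by the vectors (1.1), for all special triples.

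**Lemma 2.5.** *Consider an extremal vector of weight $m\lambda$ and a special triple. If $k/c>n/b$ and $X_\gamma^{(k)}X_\beta^{(n)}v_x\ne0$, then the weight $\mu$ of this vector satisfies $|\mu|^2>|m\lambda|^2$.*

*Proof.* Put $j=mb-n$. The vector is $\pm X_{-\beta}^{(j)}X_\gamma^{(k)}v_y$, so $j\le mb$ and $k\le mc$. We also have $j/b+k/c>m$. Hence $j,k>0$, $mb-j<bk/c$ and $mc-k<cj/b$. Therefore
$$|\mu|^2-|m\lambda|^2=-j(mb-j)|\beta|^2-k(mc-k)|\gamma|^2-2jk(\beta,\gamma)>-\frac{jk}{bc}|b\beta+c\gamma|^2\ge0.\quad∎$$

*Proof of Theorem C, given Theorem B.* If $\pm\lambda$ is conjugate to a dominant weight, then all $x\lambda$ are classical on every plane, so there are no special triples.

In affine type it remains to consider level zero. The weights of $V(\lambda)$ lie in the convex hull of $W\lambda$ [K2], where the form is positive semidefinite. So their norms are at most $|\lambda|^2$, and Lemma 2.5 gives $L(\lambda)=V(\lambda)$.

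For the example take the Cartan matrix $\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$ and the weights $\lambda'=(1,-1)$, $\lambda''=(1,-2)$ and $\lambda=(2,-3)$, written in fundamental weights. For each of them the triple $s_2\lessdot1\lessdot s_1$ is special. So their signs on $\alpha_1,\alpha_2$ alternate in the same way along $W$, and they have the same sign on every real root. Hence $v'\otimes v''\in V(\lambda')\otimes V(\lambda'')$ is extremal.

The vector $X_{\alpha_2}^{(2)}X_{-\alpha_1}(v'\otimes v'')$ has the nonzero component $X_{-\alpha_1}v'\otimes X_{\alpha_2}^{(2)}v''$. So $X_{\alpha_2}^{(2)}X_{\alpha_1}v_{s_1}$ is nonzero in $V(\lambda)$. It is zero in $L(\lambda)$, because $2/3>1/2$. Thus $\mathcal U^+v_{s_1}\subset V(\lambda)$ has a weight multiplicity larger than the number of LS-paths. ∎

### 2.5. Homogeneous coordinate rings

The vector $v\otimes v\in V(m\lambda)\otimes V(m'\lambda)$ is extremal, and its image in $L(m\lambda)\otimes L(m'\lambda)$ satisfies (1.1). So we have graded commutative rings
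$$R=\bigoplus_m L(m\lambda)^*\ \subset\ E=\bigoplus_m V(m\lambda)^*.$$
For $F\in E_m$ define $F_x\in\mathbb K[U]$ by $F_x(u)=F(uv_x)$. Let $R(x)_m\subset E(x)_m\subset\mathbb K[U]$ be the images of $R_m$ and $E_m$. Thus $R(x)_m$ is dual to the Demazure module $\mathcal U^+v_x\subset L(m\lambda)$. Put
$$R(x)=\bigoplus_mR(x)_mT^m\subset\mathbb K[U][T],\qquad X(x)=\operatorname{Proj}R(x).$$
By (2.1), $X(y)\subset X(x)$ for $y\le x$. Replacing $\lambda$ by $x\lambda$ changes none of these objects, so we may always assume that a given $x$ is the identity coset.

## 3. Maximal chains, valuations and quasi-valuations

Let $y\lessdot x$ have root $\beta$, and let $0\ne f\in\mathbb K[U]$. Write
$$f(u\,u_\beta(\sigma))=f^y(u)\,\sigma^{n_y(f)}+\text{lower terms in }\sigma,\qquad f^y\ne0.$$
Only finitely many covers have $n_y(f)>0$. Put $r_x(f)=\max_{y\lessdot x} n_y(f)/b_{x,y}$, or $r_x(f)=0$ if $x$ is minimal. For $F\in E_m$, (2.1) gives
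$$n_y(F_x)\le mb_{x,y},\ \text{ with equality exactly when }F_y\ne0,\text{ and then }(F_x)^y=\pm F_y. \tag{3.1}$$
The valuation $\nu_y(fT^m)=mb_{x,y}-n_y(f)$ will turn out to be the order of vanishing along $X(y)$.

A maximal chain in $A_x$ is a sequence $\mathfrak C=(x=x_0\gtrdot x_1\gtrdot\cdots)$ that is infinite or ends in a minimal element. Write $b_j=b_{x_{j-1},x_j}$. Put
$$f_0=f,\qquad n_j=n_{x_j}(f_{j-1}),\qquad f_j=f_{j-1}^{\,x_j}.$$
Almost all $n_j$ vanish, and the $f_j$ stabilize at some $f_\infty$. We set $\mathbf n_{\mathfrak C}(f)=(n_1,n_2,\dots)$ and order these sequences lexicographically. The pair $(\mathbf n_{\mathfrak C}(f),f_\infty)$ is the *$\mathfrak C$-leading term* of $f$. With $r_0=m$ and $r_j=n_j/b_j$, define
$$\mathcal V_{\mathfrak C}(fT^m)=\sum_{j\ge0}(r_j-r_{j+1})\,e_{x_j}\ \in\ \bigoplus_{y\le x}\mathbb Qe_y ,$$
where $r_j=0$ beyond the end of a finite chain. For inhomogeneous elements take the minimum over the homogeneous components.

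This is the valuation of [CFL2]. Indeed, the first coefficient is $\nu_{x_1}/b_1$. After dividing a power of $fT^m$ by the appropriate power of $T$, the restriction to $X(x_1)$ is given by the corresponding power of $f_1$.

A *linearization* is a total order $\le_t$ on $A_x$ refining $\le$. Vectors are compared at the $\le_t$-largest coordinate where they differ. The quasi-valuation is $\mathcal V=\min_{\mathfrak C}\mathcal V_{\mathfrak C}$. Its *leaves* are the quotients $\{\mathcal V\ge_t\underline a\}/\{\mathcal V>_t\underline a\}$.

The *LS-fan of monoids* $\mathrm{LS}^+_x$ is the union, over all $\mathfrak C$, of the saturated monoids
$$\Big\{\textstyle\sum a_je_{x_j}\ :\ a_j\ge0,\quad b_j(a_0+\dots+a_{j-1})\in\mathbb Z\ \ (j\ge1),\quad\sum a_j\in\mathbb Z\Big\}.$$
So $\mathcal V_{\mathfrak C}(fT^m)$ lies in $\mathrm{LS}_x^+$ exactly when $r_0\ge r_1\ge r_2\ge\cdots$. An element $\underline a$ has degree $\sum a_y$ and weight $\sum a_y\,y\lambda$.

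**Theorem 3.1.** *Let $\mathbb K$ be a field, $\lambda\in\Lambda$ and $x\in A$.*

1. *For every linearization, the minimum defining $\mathcal V$ exists. The image of $\mathcal V$ on $R(x)\setminus\{0\}$ is $\mathrm{LS}^+_x$, and the corresponding leaves are one dimensional.*
2. *For each $\underline a\in\mathrm{LS}_x^+$ there is a* path vector *$p_{\underline a}\in R(x)$, of the degree and weight of $\underline a$, with $\mathcal V(p_{\underline a})=\underline a$ for all linearizations. It vanishes on $X(y)$ if and only if $\operatorname{supp}\underline a\not\subset A_y$.*
3. *The ring $R(x)$ is a normal domain. For $y\lessdot x$, its localization at the ideal of $X(y)$ is the valuation ring of $\nu_y$. The zero set of $p_{e_x}$ is $\bigcup_{y\lessdot x}X(y)$.*
4. *The standard monomials $p_{\underline a^1}\cdots p_{\underline a^m}$, with $\deg\underline a^i=1$ and $\min\operatorname{supp}\underline a^i\ge\max\operatorname{supp}\underline a^{i+1}$, form a basis of $R(x)_m$. Those supported in $A_y$ restrict to a basis of $R(y)_m$, and the others restrict to zero. The expansion of a product $p_{\underline a}p_{\underline b}$ involves only standard monomials whose index sum is $\ge_t\underline a+\underline b$ for all linearizations.*

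Parts (2) and (3) contain the three axioms of a Seshadri stratification, with extremal functions $p_{e_y}$.

## 4. The Frobenius splitting

Until Appendix II we take $\mathbb K=\mathbb F_p$, and $q=p^e$ denotes a power of $p$.

For a word $(\delta_1,\dots,\delta_l)$ in the simple roots and their negatives, put $X^{(\mathbf k)}=X_{\delta_l}^{(k_l)}\cdots X_{\delta_1}^{(k_1)}$. On $\mathbb K[t_1,\dots,t_l]$ let $\psi$ send $t^{\mathbf k}$ to $t^{\mathbf k/p}$ if $p$ divides $\mathbf k$, and to zero otherwise. Let $\dot{\mathcal U}=\bigoplus_\mu\mathcal U1_\mu$ be the modified enveloping algebra. The next lemma is the classical form of Lusztig's splitting. We include a proof that covers all primes.

**Lemma 4.1.** *There is an algebra endomorphism $\mathrm{Fr}'$ of $\dot{\mathcal U}$ with $X^{(\mathbf k)}1_\mu\mapsto X^{(p\mathbf k)}1_{p\mu}$.*

*Proof.* The commutation relations between $\mathcal U^+$ and $\mathcal U^-$ [Lu, 31.1.3] are preserved, by Lucas' theorem. By symmetry it remains to treat $\mathcal U^-$.

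Any relation in $\mathcal U^-$ is a relation among the $X^{(\mathbf k)}$ of a single word. Let $\theta:Z\to Y$ be the Bott–Samelson map of this word onto an ordinary Schubert variety. One has $\theta_*\mathcal O_Z=\mathcal O_Y$ and $\omega_Z^{-1}=\mathcal O(\partial Z)\otimes\theta^*\mathcal L_\rho$; see [Ma] and [BK, §§2.2, 3.4].

Let $Y^\circ\subset Y$ be the open set where the highest weight coordinate of $V(\rho)$ is nonzero. This coordinate and $\partial Z$ define an anticanonical section of $Z$. On the chart given by the $u_{\delta_j}(t_j)$ it equals $t_1\cdots t_l$, up to a scalar. Its $(p-1)$-st power therefore extends $\psi$ to a splitting of $Z$.

So $\psi$ preserves $\mathbb K[Y^\circ]$, which consists of the polynomials $\sum f(X^{(\mathbf k)})t^{\mathbf k}$ with $f\in(\mathcal U^-)^*$. Dually, every linear relation among the $X^{(\mathbf k)}$ also holds among the $X^{(p\mathbf k)}$. ∎

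Let $\mathcal O_m$ be the space of matrix coefficients $a\mapsto\varphi(av')$, where $v'$ has weight $m\lambda$ in some integrable module. Tensor products make $\mathcal O=\bigoplus\mathcal O_m$ a ring containing $E$. The restriction $\mathcal O_m\to\mathbb K[U]$ is onto, as one sees from $V(m\lambda+\nu)\otimes V(-\nu)$ for large dominant $\nu$.

Composition with $\mathrm{Fr}'$ defines $\psi:\mathcal O_{pm}\to\mathcal O_m$, and likewise $\psi:\mathbb K[U]\to\mathbb K[U]$. The ring homomorphisms $F\mapsto\sum F(X^{(\mathbf k)})t^{\mathbf k}$ commute with $\psi$ and are jointly injective in each degree. Hence $\psi(F^pG)=F\psi(G)$.

For a fixed word let $N(F)$ be the finite set of $\mathbf k$ with $F(\mathcal UX^{(\mathbf k)})\ne0$. Then
$$N(FG)\subset N(F)+N(G),\qquad pN(\psi F)\subset N(F). \tag{4.1}$$
Define $\mathbf k(\lambda)$ recursively by $\lambda_0=\lambda$, $k_j=\max(0,-\langle\lambda_{j-1},\delta_j^\vee\rangle)$ and $\lambda_j=\lambda_{j-1}+k_j\delta_j$. Each step applies a simple reflection to an extremal vector, or does nothing. Induction on the length of the word gives, for $F\in\mathcal O_m$,
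$$F\in E_m\iff\text{for every word, all }\mathbf k\in N(F)\text{ satisfy }\mathbf k\le_{\rm lex}m\,\mathbf k(\lambda). \tag{4.2}$$
So $\psi$ preserves $E$. Moreover $(\psi F)_x=\psi(F_x)$, because $v_x=X^{(m\mathbf k(\lambda))}v$ for a suitable word.

Since $\mathbb K$ is finite, any sequence of linear forms has a pointwise limit along a non-principal ultrafilter. All limits below are of this kind. In a finite dimensional space, the possible limits are the values taken infinitely often.

**Lemma 4.2.** *Let $\mathcal G\subset\mathcal O$ and $\mathcal F\subset E$ be finite sets of homogeneous elements. For infinitely many $q$, let $G_q$ be a linear combination of products $gM$, with $g\in\mathcal G$ and $M$ a monomial in $\mathcal F$. Suppose $G_q$ has degree $qm$ and weight $q\mu$. Then $h=\lim\psi^e(G_q)$ lies in $E_m$.*

*Proof.* Fix a word. Let $\Delta$ be the convex hull of $0$ and the sets $N(F)/\deg F$, for $F\in\mathcal F$ of positive degree. This polytope lies in the convex set $\{\mathbf k\le_{\rm lex}\mathbf k(\lambda)\}$.

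Suppose $h(\mathcal UX^{(\mathbf k)})\ne0$. By (4.1), for some $g\in\mathcal G$ and infinitely many $q$,
$$q\mathbf k\in N(g)+(qm-\deg g)\Delta .$$
Dividing by $q$ gives $\mathbf k\in m\Delta$. So $N(h)$ is finite for every word, and the module $\mathcal U1_{m\lambda}/\{a:h(\mathcal Ua)=0\}$ is integrable. Now (4.2) applies. ∎

Let $S\subset S'$ be rings, with $\psi$ acting on $S'$. We call $S$ *$\psi$-closed* in $S'$ if the following holds. Whenever $M\subset S'$ and $M'\subset S$ are finite dimensional subspaces, every element that lies in $\psi^e(M\,M'^{\,q})$ for infinitely many $q$ belongs to $S$. Here $M'^{\,q}$ is the span of the $q$-fold products.

A $\psi$-closed subring is integrally closed in $S'$. Indeed, if $g$ is integral over $S$, then $g^q\in M\,M'^{\,q}$ for fixed $M,M'$ and all $q$, and $g=\psi^e(g^q)$.

Since $v_x\neq0$, we have $1\in E(x)_1$, so the spaces $E(x)_m$ increase with $m$. Put $B_x=\bigcup_mE(x)_m$.

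**Corollary 4.3.** *The ring $B_x$ is $\psi$-closed in $\mathbb K[U]$.*

*Proof.* Take $x=1$, and assume that $M$ and $M'$ are spanned by weight vectors. Lift $M$ to $\mathcal O_0$ and $M'$ to some $E_m$. Apply Lemma 4.2 to each weight component. ∎

## 5. Leading terms along a cover

### 5.1. Simple reflections

Let $s=s_\alpha$ be simple with $sx>x$, and put $n=\langle x\lambda,\alpha^\vee\rangle$. We have $U=U_\alpha\ltimes U'$, where $\dot s$ normalizes $U'$. Identify $\mathbb K[U]$ with $\mathbb K[t]\otimes\mathbb K[U']$ through $(t,u)\mapsto u_\alpha(t)\dot su\dot s^{-1}$. The functions $F_x$ are right $U_\alpha$-invariant, so we may also regard them as functions on $U'$.

The next lemma holds over any field.

**Lemma 5.1.** *Let $J\subset E$ be a graded subspace stable under $\mathrm{SL}_2(\alpha)$. Let $J_x$ be the span of the $F_x$ with $F\in J$ homogeneous. If $J_{sx}$ is a $\mathbb K[t]$-module, then $J_{sx}=\mathbb K[t]\otimes J_x$.*

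*Proof.* We have $F_{sx}(t,u)=F(u_\alpha(t)\dot s\,uv_x)$. So $J_{sx}$ is stable under translations in $t$, and its restriction to $t=0$ is $J_x$. A $\mathbb K[t]$-submodule stable under all divided power derivatives is $\mathbb K[t]$ tensored with its restriction to $t=0$. ∎

A form of weight $x\lambda$ that is nonzero on $v_x$ restricts to a nonzero multiple of $t^n$ in $B_{sx}$. So $t\in B_{sx}$ by Corollary 4.3, and $B_{sx}=\mathbb K[t]\otimes B_x$.

A *compatible family* is a collection of graded subspaces $D_x\subset B_x$, stable under left translations by $U$, such that $D_{sx}=\mathbb K[t]\otimes D_x$ whenever $sx>x$. We have just shown that $(B_x)$ is one.

To keep track of $\psi$ we use a second set of coordinates. Put $\tau=1/t$ and define $\Theta:B_{sx}\to B_x[\tau^{\pm1}]$ by
$$\Theta(F_{sx})(\tau,u)=\tau^{-mn}F(u_{-\alpha}(\tau)\,uv_x),\qquad F\in E_m .$$
This map commutes with $\psi$, which acts on $\tau$ as on the variables $t_j$. For a suitable $\dot s$ one has $u_{-\alpha}(\tau)=u_\alpha(t)\,\dot s\,\alpha^\vee(\tau)\,u_\alpha(t)$. Hence
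$$(\Theta f)(\tau,u)=f\big(t,\ \alpha^\vee(\tau)\,u_\alpha(t)\,u\,\alpha^\vee(\tau)^{-1}\big). \tag{5.1}$$
So $\Theta$ induces an isomorphism $B_{sx}[t^{-1}]\simeq B_x[\tau^{\pm1}]$. It maps $D_{sx}$ into $D_x[\tau^{\pm1}]$ for every compatible family.

### 5.2. Arbitrary covers

Let $\operatorname{gr}_yB_x$ be the ring spanned by the leading terms $f^y\sigma^{n_y(f)}$ with $f\in B_x$.

**Proposition 5.2.** *Let $y\lessdot x$.*

1. *If $(D_x)$ is a compatible family and $0\ne f\in D_x$, then $f^y\in D_y$.*
2. *If $f\in B_x$ and $n_y(f)\le pn$, then $n_y(\psi f)\le n$. The coefficient of $\sigma^n$ for $\psi f$ is obtained by applying $\psi$ to the coefficient of $\sigma^{pn}$ for $f$.*
3. *The ring $\operatorname{gr}_yB_x$ contains $\sigma$ and is $\psi$-closed in $B_y[\sigma]$.*

*Proof.* By Lemma 2.1 it suffices to treat simple covers and to prove invariance under moves.

*Simple covers.* Let $x=s_\alpha y$. For $a\in\mathcal U^+$,
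$$aX_{-\alpha}^{(j)}v_y\equiv X_{-\alpha}^{(j)}av_y\quad\bmod\ \sum_{i<j}X_{-\alpha}^{(i)}\mathcal U^+v_y .$$
With (2.1), this shows that $f^y$ is, up to sign, the lowest coefficient in $\tau$ of $\Theta f$. This proves (1). Part (2) holds on all of $\mathbb K[U]$ by the definition of $\mathrm{Fr}'$.

For (3), note that $gt^n\in\mathbb K[U]$ has leading term $g\sigma^n$ for every $g\in B_y$, because $g$ is right $U_\alpha$-invariant. In particular $t$ has leading term $\sigma$.

Now let $0\ne Z=\psi^e(Z_q)$ with $Z_q\in M\,M'^{\,q}$, for infinitely many $q$. We may assume everything homogeneous for the weight and for $\sigma$. Write a basis of $M$ as leading terms of elements of $\mathbb K[U]$, and a basis of $M'$ as leading terms of elements of $B_x$. This lifts $Z_q$ to $\tilde Z_q\in\mathbb K[U]$. By (2), each $\psi^e(\tilde Z_q)$ has leading term $Z$. These elements lie in a fixed weight space, and a value taken infinitely often belongs to $B_x$ by Corollary 4.3.

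*Moves.* Let $sy>y$ and $sx>x$, and let $\beta$ be the root of $y\lessdot x$. Right multiplication by $u_{s\beta}(\pm\sigma)$ sends $(t,u)$ to $(t,u\,u_\beta(\sigma))$. For $f\in B_x$, the function $f(u\,u_\beta(\sigma))$ is right $U_\alpha$-invariant in $u$ by Lemma 2.3, so it is determined by its values for $u\in U'$. Hence the expansion in $\sigma$ for $sy\lessdot sx$ is the $\mathbb K[t]$-linear extension of the expansion for $y\lessdot x$.

This proves the invariance of (1). It also gives $\operatorname{gr}_{sy}B_{sx}=\mathbb K[t]\otimes\operatorname{gr}_yB_x$, and so the invariance of the first claim in (3).

By (5.1), if $f\in B_{sx}$ has leading term $f^{sy}\sigma^n$, then $\Theta f$ has leading term $\Theta(f^{sy})\,(\pm\tau^{\langle\beta,\alpha^\vee\rangle}\sigma)^n$. Both $\Theta$ and this monomial substitution commute with $\psi$. This proves the invariance of (2). It also gives a $\psi$-equivariant isomorphism of pairs
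$$(\operatorname{gr}_{sy}B_{sx}\subset B_{sy}[\sigma])[t^{-1}]\ \simeq\ (\operatorname{gr}_yB_x\subset B_y[\sigma])[\tau^{\pm1}].$$
Adjoining $\tau^{\pm1}$ does not affect $\psi$-closedness, as one sees by comparing coefficients. Inverting $t$ preserves it, by clearing denominators. The converse holds because $\mathbb K[t]\otimes\operatorname{gr}_yB_x$ is $t$-saturated. ∎

### 5.3. The relations and the splitting

Let $I_y\subset E$ and $I^z\subset E$ be the annihilators of $\mathcal U^+v_y$ and $\mathcal U^-v_z$ in all degrees. They are $\psi$-stable ideals. The image $I^z_y\subset B_y$ of $I^z$ is a $\psi$-stable ideal, and is therefore radical.

**Lemma 5.3.** *Let $z\lessdot y$ have root $\gamma$. The kernel $\mathfrak p\subset B_y$ of restriction to $U_\gamma$ is a minimal prime over $I^z_y$.*

*Proof.* Equivalently, the prime of $E$ defining the curve $\overline{U_\gamma[v_y]}=\overline{U_{-\gamma}[v_z]}$ is minimal over $I_y+I^z$. For a simple cover these two ideals are equal, by weights. The Chevalley involution preserves this formulation and reverses the order. So it suffices to pass from $z\lessdot y$ to $sz\lessdot sy$ when $sz>z$ and $sy>y$.

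In that case $I^z$ is $\mathrm{SL}_2(\alpha)$-stable, so $I^z_{sy}=\mathbb K[t]\otimes I^z_y$ by Lemma 5.1. The prime for $sz\lessdot sy$ is $(t,\mathfrak p)$. The localization of $B_{sy}/I^z_{sy}$ at this prime is the discrete valuation ring $\kappa(\mathfrak p)[t]_{(t)}$.

The ideal $I^{sz}$ contains $I^z$. It also contains a form $H\in E_1$ of weight $z\lambda$ with $H(v_z)=1$. The image of $H$ in the valuation ring is nonzero, since $\pm v_z$ is a coefficient of $u_\alpha(t)\dot s\,u_\gamma(\rho)v_y$. So the quotient of this ring by $I^{sz}_{sy}$ is Artinian. ∎

**Proposition 5.4.** *For a special triple, the kernel $\mathfrak q\subset B_x$ of $f\mapsto f(u_\gamma(\rho)u_\beta(\sigma))$ is $\psi$-stable.*

*Proof.* Since $X_{-\beta}$ and $X_\gamma$ commute, (2.1) shows that every $X_\gamma^{(k)}X_\beta^{(n)}v_x$ lies in $\mathcal U^-v_z$. So $I^z_x\subset\mathfrak q$.

Let $\mathfrak p$ be as in Lemma 5.3, and localize $B_x$ at $S=\{g\ne0:g^y\notin\mathfrak p\}$. For $g\in S$, the restriction of $g$ to $U_\gamma U_\beta$ has $\sigma$-degree exactly $n_y(g)$. So restriction extends to $S^{-1}B_x$, where the $\sigma$-degree of the restriction is bounded by $n_y$. The map $\psi$ extends too, and $n_y(\psi f)\le n_y(f)/p$ by Proposition 5.2(2).

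Let $0\ne f\in\mathfrak q$. Then $f^y\in\mathfrak p$. As $I_y^z$ is radical, Lemma 5.3 gives $G_yf^y=F_y$ for some $F\in I^z$ and $G\in E$ with $G_y\notin\mathfrak p$. Choose $g\in S$ with leading term $\sigma$. By (3.1), for a suitable $j\in\mathbb Z$ the element $\pm g^jF_x/G_x\in S^{-1}I_x^z$ has the same leading term as $f$.

The same is then true for every nonzero element of $S^{-1}\mathfrak q$. By repeated subtraction, for every $k$ we can write $f=f'+f''$ with $f'\in S^{-1}I^z_x$ and $n_y(f'')\le-pk$. Now $\psi f'$ restricts to zero on $U_\gamma U_\beta$, and $\psi f''$ restricts to a rational function of $\sigma$-degree at most $-k$. Since $k$ is arbitrary, $\psi f\in\mathfrak q$. ∎

**Corollary 5.5.** *If $\mathcal G\subset E$ and $\mathcal F\subset R$ in Lemma 4.2, then $h\in R_m$.*

*Proof.* Fix a special triple. For $F\in E$ let $N'(F)$ be the finite set of pairs $(n,k)$ with $F(\mathcal UX_\gamma^{(k)}X_\beta^{(n)}v_x)\ne0$. These sets satisfy (4.1). For the second inclusion, apply Proposition 5.4 to the weight components of the forms $F(\mathrm{Fr}'(a)\,\cdot\,)$.

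For $F\in\mathcal F$, the set $N'(F)$ lies in the closed cone $k/c\le n/b$. If $(n,k)\in N'(h)$, then $q(n,k)$ is at bounded distance from this cone for infinitely many $q$. So $(n,k)$ lies in the cone. ∎

## 6. Path vectors

Let $F\in R(x)_{Nm}$ and $g\in\mathbb K[U]$ be weight vectors, with $F$ and $g^N$ of the same weight. Write $q=i+Nj$ with $1\le i\le N$, and put
$$Q_F(g)=\lim\psi^e(g^iF^j).$$
By Lemma 4.2, $Q_F(g)\in E(x)_m$. By Corollary 5.5,
$$Q_F^2(g)\in R(x)_m. \tag{6.1}$$
In particular, $g^N\in R(x)_{Nm}$ implies $g\in R(x)_m$.

In this section and the next we assume the following statement, which is proved in Appendix I.

**(H)** *$L(N\lambda)\ne0$ for some $N\ge1$.*

Then $1\in R(x)_1$ for all $x$. So for each $w\in A$ there is $H_w\in R_1$ of weight $w\lambda$ with $H_w(v_w)=1$. Put $C_x=\bigcup_mR(x)_m$. If $sx>x$, a power of $t$ lies in $C_{sx}$, and hence so does $t$. By Lemma 5.1, $(C_x)$ is a compatible family.

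Call $\mathfrak C$ *greedy* for $f$ if $r_j=r_{x_{j-1}}(f_{j-1})$ for all $j\ge1$.

**Lemma 6.1.** *Let $0\ne f\in B_x$. Along a greedy chain, $f_\infty$ is constant. The minimum of the $\mathcal V_{\mathfrak C}(fT^m)$ exists and is attained only on greedy chains.*

*Proof.* Suppose $r_x(f)=0$. Then $f$ is right invariant under $U_\alpha$ for every simple $\alpha$: by extremality if $s_\alpha x\ge x$, and by assumption if $s_\alpha x\lessdot x$. So $f$ is constant.

By Proposition 5.2(1) this applies to every $f_j$. Along a greedy chain, therefore, $n_j>0$ until $f_j$ becomes constant. So greedy chains give only finitely many values. A chain that is not greedy is improved by continuing greedily from its first non-greedy step. ∎

Iterating Proposition 5.2(2) gives two facts for $f,g\in B_x$ and every chain $\mathfrak C$. First, $\mathbf n_{\mathfrak C}(\psi f)\le\mathbf n_{\mathfrak C}(f)/p$. Second, if $f$ has the $\mathfrak C$-leading term of $g^p$, then $\psi f$ has the $\mathfrak C$-leading term of $g$.

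**Lemma 6.2.** *Let $g\in B_x$ and $F\in R(x)_{Nm}$ be weight vectors such that $g^N$ and $F$ have the same $\mathfrak C$-leading term. There are weight vectors $h,h'\in R(x)_m$ with the $\mathfrak C$-leading term of $g$ such that, for all chains $\mathfrak D$,*
$$\mathbf n_{\mathfrak D}(h)\le\mathbf n_{\mathfrak D}(F)/N,\qquad\mathbf n_{\mathfrak D}(h')\le\mathbf n_{\mathfrak D}(g).$$

*Proof.* The weight vectors in $B_x$ with the leading term of $g$ form a finite set, and $Q_F$ maps it to itself. For each $g'$ in this set there is $0<\varepsilon<1$ such that, for all $\mathfrak D$,
$$\mathbf n_{\mathfrak D}(Q_Fg')\le\varepsilon\,\mathbf n_{\mathfrak D}(g')+(1-\varepsilon)\,\mathbf n_{\mathfrak D}(F)/N .$$
So $\mathbf n_{\mathfrak D}$ strictly decreases while it exceeds $\mathbf n_{\mathfrak D}(F)/N$, and afterwards it never exceeds this bound again. Any periodic point $h$ of $Q_F$ thus satisfies the first inequality. It lies in $R(x)_m$ by (6.1).

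For $h'$, take $N=1$ and consider the map $h\mapsto Q_h^2(g)$ on those elements of the finite set that lie in $R(x)_m$. The value $\mathbf n_{\mathfrak D}(Q_h^2g)$ is bounded by a proper convex combination of $\mathbf n_{\mathfrak D}(h)$ and $\mathbf n_{\mathfrak D}(g)$. So a periodic point satisfies the second inequality. ∎

**Lemma 6.3.** *Suppose a weight vector $f\in B_x$ has $\mathfrak C$-leading term $(N\mathbf n,1)$, with $\mathbf n$ integral. Then some weight vector $g\in B_x$ has $\mathfrak C$-leading term $(\mathbf n,1)$.*

*Proof.* We use induction on the last index with $n_j\ne0$. If $\mathbf n=0$, take $g=1$.

Otherwise let $y=x_1$. By induction there is $g_1\in B_y$ with leading term $((n_2,n_3,\dots),1)$. Write $q=i+Nj$ as before, and let $g'$ be a value taken infinitely often by $\psi^e(g_1^i(f^y)^j)$. It has the same leading term as $g_1$. For infinitely many $q$,
$$g'\sigma^{n_1}=\psi^e\big((g_1\sigma^{n_1})^i\,(f^y\sigma^{Nn_1})^j\big).$$
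By Proposition 5.2(3), $g'\sigma^{n_1}$ is the leading term of some $g\in B_x$. ∎

The construction of path vectors needs the following separation property, which is proved in Proposition 7.3.

**(S)** *If $w\not\le y$, there is a homogeneous $F\in R$ with $F(v_w)\ne0$ and $F_y=0$.*

**Proposition 6.4.** *Assume* (S). *For each $\underline a\in\mathrm{LS}_x^+$ there is $p_{\underline a}\in R(x)$, of the degree and weight of $\underline a$, with $\mathcal V(p_{\underline a})=\underline a$ for all linearizations. It vanishes on $X(y)$ if $\operatorname{supp}\underline a\not\subset A_y$.*

*Proof.* Let $w\le x$. By weights, $H_w$ vanishes on all but finitely many $X(y)$ with $y\le x$. Multiplying by finitely many functions from (S), we obtain a weight vector $P_w$, of some degree $d_w$, with $P_w(v_w)=1$, that vanishes on every $X(y)$ with $w\not\le y\le x$.

If $w\in\mathfrak D$, then $\mathcal V_{\mathfrak D}(P_w)=d_we_w$ by (3.1). Otherwise the first nonzero coefficient of $\mathcal V_{\mathfrak D}(P_w)$ is positive and occurs at the last element of $\mathfrak D$ above $w$. In both cases $\mathcal V_{\mathfrak D}(P_w)\ge_td_we_w$.

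Let $\underline a$ lie in the monoid of $\mathfrak C$. For sufficiently divisible $N$ put $F=\prod_wP_w^{Na_w/d_w}$. Then $\mathcal V_{\mathfrak D}(F)\ge_tN\underline a$ for all $\mathfrak D$, with equality for $\mathfrak C$. The $\mathfrak C$-leading term of $F_x$ is $(N\mathbf n,1)$, and the lattice conditions on $\underline a$ say that $\mathbf n$ is integral. Take $g$ from Lemma 6.3 and $h$ from Lemma 6.2, and put $p_{\underline a}=hT^{\deg\underline a}$.

Suppose $p_{\underline a}$ is nonzero on $X(y)$. For a chain $\mathfrak D$ through $y$, the vector $\mathcal V_{\mathfrak D}(p_{\underline a})$ is supported in $A_y$. Choose a linearization with $A_y$ as an initial segment. Then $\underline a\le_t\mathcal V_{\mathfrak D}(p_{\underline a})$ forces $\operatorname{supp}\underline a\subset A_y$. ∎

## 7. Standard monomial theory

### 7.1. Positivity

We say that $f\in B_x$ *satisfies* (1.1) if $f(\mathcal U^+X_\gamma^{(k)}X_\beta^{(n)})=0$ for all special triples with top $x$ and all $k/c>n/b$.

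**Proposition 7.1.** *Let $0\ne f\in B_x$ satisfy* (1.1). *If $n_y(f)=r_x(f)\,b_{x,y}$, then $r_y(f^y)\le r_x(f)$.*

*Proof.* First let $\lambda$ be dominant or antidominant. Then $R=E$ and (H) holds. Property (S) holds by [CFL2, §3] in the dominant case, and follows by the contravariant form in the antidominant case. So Proposition 6.4 applies.

By [L1], $\dim V(m\lambda)_\mu$ is the number of LS-paths of degree $m$ and weight $\mu$. Choose $x'\ge x$ above the supports of all these paths. Their path vectors are linearly independent, so they span the weight space $\mu$ of $E(x')_m$. Those not supported in $A_x$ vanish on $X(x)$. Counting dimensions, the path vectors for $x$ form a basis of $E(x)_m$. Hence $\mathcal V$ takes its values in $\mathrm{LS}^+_x$.

Take $m$ with $f\in E(x)_m$, a chain $\mathfrak C$ beginning with $x\gtrdot y\gtrdot z$, and a linearization with $A_y$ as an initial segment. Then $\underline a=\mathcal V(fT^m)\le_t\mathcal V_{\mathfrak C}(fT^m)$, and the coefficients at $x$ agree. Since $\underline a$ is nonnegative, it vanishes outside $A_y\cup\{x\}$, and $0\le a_y\le r_1-r_2$. This is the claim.

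Now let $\lambda$ be arbitrary and $z\lessdot y$. Put $n=n_y(f)$ and $k=n_z(f^y)$, and choose $a\in\mathcal U^+$ with $f(aX_\gamma^{(k)}X_\beta^{(n)})\ne0$. We must show that $k/c\le n/b$. For a special triple this is (1.1).

Otherwise $x\lambda$ is classical on the plane $\Pi$ spanned by $\beta$ and $\gamma$. Let $f'$ be the restriction of $f(a\,\cdot\,)$ to the positive part of $\mathfrak g_\Pi$. By universality, $f'$ lies in the ring $B_x$ of $\mathfrak g_\Pi$.

In a dihedral Bruhat order, elements of different lengths are comparable. So every $y'\lessdot x$ in $A_\Pi$ lies above $z$, and it is a cover in $A$ because $A$ is graded. As $n_{y'}(f')\le n_{y'}(f)$, we get $r_x(f')=n_y(f')/b=n/b$. The first case, applied to $\mathfrak g_\Pi$, gives $k/c\le n/b$. ∎

**Proposition 7.2.** *Let $(D_x)$ be a compatible family containing $(C_x)$ whose elements satisfy* (1.1). *Then*
$$R(x)_m=\{f\in D_x:\ n_y(f)\le mb_{x,y}\text{ for all }y\lessdot x\}.$$
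*In particular this holds for $D_x=C_x$.*

*Proof.* One inclusion is (3.1). Suppose a weight vector $f$ lies in the right side but not in the left. Its weight space is finite, so we may take $f$ minimal for the simultaneous comparison of all $\mathbf n_{\mathfrak D}$.

Let $\mathfrak C$ be greedy for $f$, and scale $f$ so that $f_\infty=1$. By Propositions 5.2(1) and 7.1, $m\ge r_1\ge r_2\ge\cdots$. So $\underline a=\mathcal V_{\mathfrak C}(fT^m)$ is nonnegative. For sufficiently divisible $N$, the restriction of $\prod_wH_w^{Na_w}\in R_{Nm}$ has the $\mathfrak C$-leading term of $f^N$.

Take $h'\in R(x)_m$ from Lemma 6.2. Then $f-h'$ is again a counterexample. It satisfies $\mathbf n_{\mathfrak D}(f-h')\le\mathbf n_{\mathfrak D}(f)$ for all $\mathfrak D$, with strict inequality for $\mathfrak C$. This contradicts minimality. ∎

We record one consequence. If $F\in R_m$ vanishes on all $X(y)$ with $y\lessdot x$, and $m\ge1$, then $F_x=0$ or $r_x(F_x)<m$. So $F_x^N\in R(x)_{Nm-1}$ for large $N$. In other words,
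$$\text{a power of }F\text{ is divisible by }H_x\text{ in }R(x). \tag{7.1}$$

### 7.2. Separation

**Proposition 7.3.** *Property* (S) *holds.*

*Proof.* Fix $w$, and suppose (S) fails for some $y\not\ge w$. Any such $y$ satisfies $w\lambda-y\lambda\in Q_+$, so we may choose $y$ minimal.

Suppose $w\lambda\ne y\lambda$. By minimality, a product of $H_w$ with finitely many other functions vanishes on all $X(z)$ with $z\lessdot y$, but not at $v_w$. By (7.1), a power of this product differs from a multiple of $H_y$ by a function $F$ with $F_y=0$. Since $H_y(v_w)=0$, we get $F(v_w)\ne0$. This is a contradiction.

So $w\lambda=y\lambda$, and we may take $y=1$. The failure of (S) now says that $v_w$ is a nonzero multiple of $v$ in every $L(m\lambda)$. We construct $F\in R$ with $F(v)=1$ and $F(v_w)=0$.

Let $\bar w\ne1$ be a representative of $w$ of minimal length. None of its inversions is orthogonal to $\lambda$. Choose $\mu\in\Lambda$ with $\bar w\mu\ne\mu$. For large $m$, the weights $\mu_\pm=m\lambda\pm\mu$ have the same signs as $\lambda$ on these inversions. A reduced expression of $\bar w$ therefore gives one word for which $X^{(\mathbf k(\nu))}$ acts as $\pm\dot{\bar w}$ on the generator of $V(\nu)$, for $\nu=\mu_+,\mu_-,2m\lambda$. Moreover $\mathbf k(\mu_+)+\mathbf k(\mu_-)=2m\,\mathbf k(\lambda)$.

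Choose forms on $V(\mu_\pm)$ of weight $\mu_\pm$ with value $1$ on the generators. Let $G\in\mathcal O_{2m}$ be the product of the two matrix coefficients. The polynomial $\sum G(X^{(\mathbf k)})t^{\mathbf k}$ has constant term $1$. Since $\bar w\mu_+\ne\mu_+$, all its exponents are strictly smaller than $2m\,\mathbf k(\lambda)$ in the lexicographic order.

The operation $G\mapsto\lim\psi^e(GH_1^{2m(q-1)})$ preserves both properties. Applied twice, it gives $F\in R_{2m}$ by Lemma 4.2 and Corollary 5.5. This $F$ is as required. ∎

### 7.3. Proof of Theorem 3.1 over $\mathbb F_p$

By Lemma 6.1 and Proposition 7.1, the image of $\mathcal V$ lies in $\mathrm{LS}^+_x$. By Propositions 6.4 and 7.3, it equals $\mathrm{LS}_x^+$ and path vectors exist. We claim that, for homogeneous $F\ne0$,
$$\operatorname{supp}\mathcal V(F)\subset\mathfrak D\quad\Longrightarrow\quad\mathcal V_{\mathfrak D}(F)=\mathcal V(F). \tag{7.2}$$

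We use induction on the size of the support of $\underline a=\mathcal V(F)$. If the support is empty, $F$ is constant. Otherwise let $w$ be its maximum. By (3.1), $F$ is nonzero on $X(w)$, and its valuations along chains through $w$ can be computed on $X(w)$. So we may assume $w=x$.

Write $F=fT^m$, so that $r_x(f)=m-a_x$. Choose $N$ with $Na_x\in\mathbb Z$. By Proposition 7.2, $G=F^N/T^{Na_x}$ lies in $R(x)$. For every chain, $\mathcal V_{\mathfrak D}(G)=N\mathcal V_{\mathfrak D}(F)-Na_xe_x$. So $\mathcal V(G)$ has smaller support, and (7.2) follows.

(1) Let $\mathcal V(F)=\mathcal V(F')=\underline a$, and let $\mathfrak D$ contain $\operatorname{supp}\underline a$. By (7.2) and Lemma 6.1, the $\mathfrak D$-leading terms of $F$ and $F'$ are proportional. So for a suitable scalar $\kappa$, either $F=\kappa F'$ or $\mathcal V_{\mathfrak D}(F-\kappa F')>\underline a$. In the second case (7.2) gives $\mathcal V(F-\kappa F')>_t\underline a$.

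(2) It remains to see that $p_{\underline a}$ is nonzero on $X(y)$ when $\operatorname{supp}\underline a\subset A_y$. Apply (7.2) to a chain through $y$.

(3) By Corollary 5.5, $C_x$ is $\psi$-closed in $B_x$. The proof is that of Corollary 4.3, with powers of $H_x$ used to adjust degrees. So $C_x$ is integrally closed in the polynomial ring $\mathbb K[U]$, and is therefore normal. By Proposition 7.2, $R(x)$ is the subring of $C_x[T]$ on which all $\nu_y$ are nonnegative. Hence $R(x)$ is normal.

Let $F,G\in R(x)$ with $\nu_y(F)\ge\nu_y(G)=k$, and put $b=b_{x,y}$. The path vector $gT$ of $(1-\frac1b)e_x+\frac1be_y$ has $n_y(g)=1$. For large $j$, the element $H=g^kp_{e_y}^j$ has $\nu_y(H)=-k$ and $\nu_{y'}(H)\ge0$ for all other covers $y'$. So $FH$ and $GH$ lie in $R(x)$, and $GH$ is nonzero on $X(y)$. Thus $F/G$ lies in the localization, which is therefore the valuation ring of $\nu_y$.

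The union of the $X(y)$ with $y\lessdot x$ is locally finite by weights, so it is closed. By (7.1) it is the zero set of $p_{e_x}$.

(4) Let $\underline a$ correspond to $m=r_0\ge r_1\ge\cdots$. The sequences $\min(1,\max(0,r_j-k))$, for $0\le k<m$, give its unique standard decomposition into elements of degree one. By (7.2), the corresponding standard monomial has value $\underline a$ for every linearization. Weight spaces are finite dimensional, so (1) shows that the standard monomials form a basis.

The monomials supported in $A_y$ keep their values on restriction to $X(y)$, and the others vanish there by (2). The last assertion follows from $\mathcal V(p_{\underline a}p_{\underline b})\ge_t\underline a+\underline b$. ∎

## 8. Appendix I: Non-vanishing

We prove (H) over $\mathbb F_p$.

**Symmetric Cartan matrices.** Give $\mathbb Z\omega\oplus\sum\mathbb Z\alpha_i$ the even form with $(\alpha_i,\alpha_j)=a_{ij}$, $(\omega,\alpha_i)=\langle\lambda,\alpha_i^\vee\rangle$ and $(\omega,\omega)=0$. Embed it in a nondegenerate even lattice.

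By [Bo], the Kostant form acts on the integral form of the lattice vertex algebra through the zero modes of the $e^{\pm\alpha_i}$. This action preserves the conformal degree. The part of lattice degree $\nu$ has conformal degrees at least $|\nu|^2/2$, and $e^\omega$ is a basis element of conformal degree zero.

Assign the weight $\lambda$ to $e^\omega$. Modulo $p$ it generates a nonzero module all of whose weights have norm at most $|\lambda|^2$. This bound makes the module integrable and its generator extremal. By Lemma 2.5 the module is a quotient of $L(\lambda)$. So (H) holds, and Theorem 3.1 is proved over $\mathbb F_p$ for symmetric Cartan matrices.

**The general case.** There is a symmetric Cartan matrix $(\tilde a_{kl})$ with an automorphism $\phi$ that folds to $(a_{ij})$ [Lu, 14.1.2]. This means that the indices $i$ are the $\phi$-orbits, that no two vertices of an orbit are linked, and that $a_{ij}=\sum_{k\in i}\tilde a_{kl}$ for $l\in j$. The assignment $X_{\pm\alpha_i}\mapsto\sum_{k\in i}X_{\pm\tilde\alpha_k}$ maps the Kostant form of $\mathfrak g$ to that of $\tilde{\mathfrak g}$.

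Choose $N$ and an integral weight $\tilde\lambda$ with $\langle\tilde\lambda,\tilde\alpha_k^\vee\rangle=N\langle\lambda,\alpha_i^\vee\rangle/|i|$ for $k\in i$. Through $\tilde\lambda\mapsto N\lambda$ and $\tilde\alpha_k\mapsto\alpha_i$, the module $L(\tilde\lambda)$ becomes an integrable $\mathfrak g$-module. Its generator $\tilde v$ is extremal for $\mathfrak g$, because each $w\tilde\lambda$ with $w\in W$ is constant on orbits of simple coroots. The automorphism $\phi$ acts on $L(\tilde\lambda)$, fixes $\tilde v$ and commutes with $\mathfrak g$.

Normalize the form of $\mathfrak g$ by identifying $\alpha_i$ with the average of the $\tilde\alpha_k$, $k\in i$. For a $\phi$-invariant element $\nu$ of the root lattice, with image $\bar\nu$, we then have
$$|\tilde\lambda+\nu|^2-|\tilde\lambda|^2=|N\lambda+\bar\nu|^2-|N\lambda|^2. \tag{8.1}$$

Fix a special triple for $\mathfrak g$. Let $(n,k)$ be a vertex of the convex hull of the pairs with $X_\gamma^{(k)}X_\beta^{(n)}\tilde v_x\ne0$, and let $v'$ be the corresponding vector. The point $[v']$ is a limit of points $[u_\gamma(\rho)u_\beta(\sigma)\tilde v_x]$. So it lies on the Schubert variety of $\tilde v_x$ for $\tilde{\mathfrak g}$, whose ring is generated in degree one.

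Apply Theorem 3.1(3) repeatedly. The process stops by weights, and gives $w$ with $v'\in\tilde{\mathcal U}^+\tilde v_w$ and $p_{e_w}(v')\ne0$. All $\tilde{\mathfrak g}$-weights of $v'$ have the same height, so $v'$ is a multiple of $\tilde v_w$.

Since $v'$ is fixed by $\phi$, (8.1) shows that its $\mathfrak g$-weight has norm $|N\lambda|^2$. By Lemma 2.5, $k/c\le n/b$. This holds at every vertex, so $\tilde v$ satisfies (1.1). Hence $L(N\lambda)\ne0$. ∎

## 9. Appendix II: Arbitrary fields

The modules, and the filtrations given by the valuations, are defined over the prime field. Prime fields are perfect, so normality is preserved by extension of scalars. It therefore remains to treat $\mathbb K=\mathbb Q$.

Let $d$ be the number of elements of $\mathrm{LS}_x^+$ of degree $m$ and weight $\mu$. Over $\mathbb Z$, the weight space $\mu$ of $\mathcal U^+v_x\subset L(m\lambda)$ is a finitely generated group. It maps onto $\mathbb F_p^d$ for every $p$, so its rank is at least $d$. In particular $L(\lambda)\ne0$ over $\mathbb Q$.

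Define $C_x(\mathbb Q)=\bigcup_mR(x)_m$ as before. If $sx>x$, then $C_{sx}(\mathbb Q)$ contains a power of $t$, and so contains $t$ by differentiation. Thus Lemma 5.1 applies. The lattices $C_x(\mathbb Z)=C_x(\mathbb Q)\cap\mathbb Z[U]$ therefore satisfy $C_{sx}(\mathbb Z)=\mathbb Z[t]\otimes C_x(\mathbb Z)$.

Their reductions modulo $p$ lie in $B_x$, because $\mathcal U^+v_x$ is a direct summand of $V(m\lambda)$ over $\mathbb Z$. So
$$D_x=C_x(\mathbb F_p)+C_x(\mathbb Z)\otimes\mathbb F_p$$
is a compatible family satisfying (1.1). By Proposition 7.2, the saturated lattice of those $f\in C_x(\mathbb Z)$ with all $n_y(f)\le mb_{x,y}$ reduces into $R(x)_m$ over $\mathbb F_p$. So its rank in weight $\mu$ is at most $d$.

The two bounds show that the description of $R(x)_m$ in Proposition 7.2 holds over $\mathbb Q$. They also show that $R(x)_m\cap\mathbb Z[U]$ reduces onto $R(x)_m$ over $\mathbb F_p$, for every $p$.

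For $f\in\mathbb Z[U]$, all the sequences $\mathbf n_{\mathfrak C}(f)$ are determined by which of the integers
$$f\big(aX_{\beta_l}^{(n_l)}\cdots X_{\beta_1}^{(n_1)}\big)$$
vanish, where $a$ runs over a homogeneous basis of $\mathcal U^+$. By weights only finitely many of these expressions matter. So $f$ and its reduction have the same valuations for almost all $p$. Hence, over $\mathbb Q$, Lemma 6.1 and (7.2) hold on $R(x)$, and $\mathcal V$ takes values in $\mathrm{LS}_x^+$.

For the same reason, the conditions $\mathcal V_{\mathfrak D}(fT^m)\ge_t\underline a$, for all chains and all linearizations, form a finite system of integral linear equations on the weight space of $\underline a$. For almost all $p$, every solution modulo $p$ lifts to an integral solution. The lift of a path vector is a path vector.

Finally, let $f\in\mathbb Z[U]$ be integral over $C_x(\mathbb Q)$. For almost all $p$ its reduction is integral over $C_x(\mathbb F_p)$, so it lies in $C_x(\mathbb F_p)=C_x(\mathbb Z)\otimes\mathbb F_p$. Hence $f\in C_x(\mathbb Q)$, and $C_x(\mathbb Q)$ is normal. The arguments for (1)–(4) in Section 7.3 now apply over $\mathbb Q$. This completes the proof of Theorem 3.1. ∎

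## References

[AK] S. Adachi, H. Koike, *Semi-infinite Lakshmibai–Seshadri paths and level-zero extremal weight modules over twisted quantum affine algebras*, arXiv:2601.13016.

[Bo] R. Borcherds, *Vertex algebras, Kac–Moody algebras, and the Monster*, Proc. Nat. Acad. Sci. USA 83 (1986).

[BK] M. Brion, S. Kumar, *Frobenius splitting methods in geometry and representation theory*, Birkhäuser, 2005.

[CFL1] R. Chirivì, X. Fang, P. Littelmann, *Seshadri stratifications and standard monomial theory*, Invent. Math. 234 (2023).

[CFL2] R. Chirivì, X. Fang, P. Littelmann, *Seshadri stratification for Schubert varieties and Standard Monomial Theory*, Proc. Indian Acad. Sci. Math. Sci. 132 (2022).

[CFL3] R. Chirivì, X. Fang, P. Littelmann, *Seshadri stratifications and Schubert varieties: a geometric construction of a standard monomial theory*, arXiv:2207.08904.

[D1] M. Dyer, *Reflection subgroups of Coxeter systems*, J. Algebra 135 (1990).

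[D2] M. Dyer, *Quotients of twisted Bruhat orders*, J. Algebra 163 (1994).

[Hi] R. Hiasa, *Polyhedral realization of the crystal bases for extremal weight modules over quantized hyperbolic Kac–Moody algebras of rank 2*, arXiv:2112.02493.

[HH] M. Hochster, C. Huneke, *Tight closure, invariant theory, and the Briançon–Skoda theorem*, J. Amer. Math. Soc. 3 (1990).

[INS] M. Ishii, S. Naito, D. Sagaki, *Semi-infinite Lakshmibai–Seshadri path model for level-zero extremal weight modules over quantum affine algebras*, arXiv:1402.3884.

[K1] M. Kashiwara, *Crystal bases of modified quantized enveloping algebra*, Duke Math. J. 73 (1994).

[K2] M. Kashiwara, *On level-zero representations of quantized affine algebras*, Duke Math. J. 112 (2002).

[Ka] S. Kato, *Frobenius splitting of Schubert varieties of semi-infinite flag manifolds*, arXiv:1810.07106.

[KNS] S. Kato, S. Naito, D. Sagaki, *Equivariant K-theory of semi-infinite flag manifolds and Pieri–Chevalley formula*, arXiv:1702.02408.

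[KL] S. Kumar, P. Littelmann, *Algebraization of Frobenius splitting via quantum groups*, Ann. of Math. 155 (2002).

[L1] P. Littelmann, *A Littlewood–Richardson rule for symmetrizable Kac–Moody algebras*, Invent. Math. 116 (1994).

[L2] P. Littelmann, *Paths and root operators in representation theory*, Ann. of Math. 142 (1995).

[L3] P. Littelmann, *Contracting modules and standard monomial theory for symmetrizable Kac–Moody algebras*, J. Amer. Math. Soc. 11 (1998).

[Lu] G. Lusztig, *Introduction to quantum groups*, Birkhäuser, 1993.

[Mq] T. Marquis, *An introduction to Kac–Moody groups over fields*, EMS, 2018.

[Ma] O. Mathieu, *Formules de caractères pour les algèbres de Kac–Moody générales*, Astérisque 159–160 (1988).

[Mü] H. Müller, *Multiprojective Seshadri stratifications for Schubert varieties and standard monomial theory*, arXiv:2409.11488.

[NS] S. Naito, D. Sagaki, *Demazure submodules of level-zero extremal weight modules and specializations of Macdonald polynomials*, arXiv:1404.2436.

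[SY] D. Sagaki, D. Yu, *Path model for an extremal weight module over the quantized hyperbolic Kac–Moody algebra of rank 2*, arXiv:1712.01009.
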